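# The diameter of the commuting involution graphs of general linear groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained determination of the diameter of the commuting graph on each conjugacy class of involutions in $\mathrm{GL}_n(F)$, for every field $F$ and every $n\ge3$. In characteristic 2 we recover the theorem of Baek and Han. In other characteristics their statement is false for infinitely many classes, and we prove the corrected statement.

## 1. Introduction

Let $F$ be a field, $n\ge 3$ and $V=F^n$. The conjugacy classes of involutions in $\mathrm{GL}_n(F)$ are the nonempty sets
$$X_k=\{s: s^2=1,\ \operatorname{rank}(s-1)=k\},\qquad k\ge1 .$$
Let $\Gamma$ be the graph on $X_k$ in which distinct commuting elements are adjacent. In characteristic 2 we necessarily have $k\le n/2$. In other characteristics $X_n$ is a single point, and $s\mapsto -s$ identifies the graphs on $X_k$ and $X_{n-k}$. So we assume throughout that $1\le k\le n/2$.

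**Previous results.** In characteristic 2, Bates, Bundy, Perkins and Rowley [3, Theorem 1.3] showed that the diameter is 2 for $n\ge4k$ and at most 3 for $n\geq 3k$. They gave weaker bounds in the remaining cases. In other characteristics, Akbari, Mohammadian, Radjavi and Raja [1] obtained the lower bound 3 for $k=\lfloor n/2\rfloor$.

The main theorem of Baek and Han [2, Theorem 1.1] states that, over every field, the diameter is

- 2 if $n\ge 4k$;
- 4 if $\operatorname{char}F=2$, $n=2k$ and $k$ is odd;
- 3 otherwise.

Their argument is a long case analysis with block matrices, and it relies on [3] when $\operatorname{char}F=2$ and $n\geq 3k$. I know of no other treatment of the general case.

That statement is not true as printed. The correct one is the following.

**Theorem.** *Let $n\ge3$ and $1\le k\le n/2$. Then $\Gamma$ is connected, and its diameter is as follows.*

**(a)** *If $\operatorname{char}F\ne2$, the diameter is $2$ when*
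$$n\ge 3k+2,\qquad\text{or}\qquad n=3k+1\ \text{ and }\ k\equiv1,3 \pmod 6, \tag{$\dagger$}$$
*and it is $3$ otherwise.*

**(b)** *If $\operatorname{char}F=2$, the diameter is $2$ when $n\ge4k$, it is $4$ when $n=2k$ with $k$ odd, and it is $3$ otherwise.*

**What is new.** First, the Theorem corrects [2, Theorem 1.1]. Since $n\ge4k$ implies $(\dagger)$, the two statements differ exactly when $\operatorname{char}F\ne2$, $n<4k$ and $(\dagger)$ holds. In that range the diameter is 2, not 3. The smallest instance is $(n,k)=(10,3)$, and Section 4 locates the error. Every other assertion of [2, Theorem 1.1] is proved here.

Second, the proof is much shorter and has few cases.

- In characteristic other than 2, a single rank-one perturbation gives the upper bound 3 for all $n\ge5$. The case $n=2k$ with $k$ odd, which is the longest in [2], needs no separate treatment.
- In characteristic 2, the upper bounds come from one adapted basis and a five-line table. The lower bound 4 comes from Fitting's lemma.

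We use only textbook linear algebra, and no result of [1, 2, 3].

**Ideas taken from elsewhere.** Lemma 1 belongs to the classical theory of pairs of involutions (see [4, 5]); we include a proof. In characteristic 2, the use of involutions with a common image of $s-1$ goes back to [3]. The plan of passing through an involution that preserves this image comes from [2], as does the statement of Lemma 5. The test pairs in Section 3.2 are adapted from [2].

We write $\operatorname{dist}$ for distance in $\Gamma$. A *subsum* of a list of integers is the sum of some of its terms. In such lists, exponents denote repetition.

## 2. Characteristic different from 2

### 2.1. Pairs of involutions

A *pair* $(s,t)$ consists of two operators on a finite-dimensional space with $s^2=t^2=1$. A *summand* is a term in a direct sum decomposition into subspaces invariant under both operators. An involution commutes with $s$ and $t$ exactly when its two eigenspaces form such a decomposition. Hence, for $s,t\in X_k$,
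$$\operatorname{dist}(s,t)\le2\iff (s,t)\text{ has a summand of dimension }k. \tag{1}$$

Let $R=F[x,x^{-1}]$, a principal ideal domain, and put $p^*(x)=p(x^{-1})$. For a nonzero $*$-stable ideal $(\mu)$, let $M(\mu)$ be the space $R/(\mu)$ with the pair
$$s(p)=xp^*,\qquad t(p)=p^* .$$
Here $st$ is multiplication by $x$. If $\dim M(\mu)=m$, then any $m$ consecutive powers of $x$ form a basis.

**Lemma 1.** *If $(s,t)$ is an indecomposable pair, then $(s,t)$ or $(-s,-t)$ is isomorphic to some $M(\mu)$. If moreover $st$ has an eigenvalue $1$ or $-1$, then $st$ is a single Jordan block.*

*Proof.* Make the underlying space $E$ an $R$-module by letting $x$ act as $st$. Then $t(pw)=p^*\,tw$, and the invariant subspaces are the $t$-stable submodules.

For each irreducible $g\in R$, the map $t$ exchanges the $g$-primary and $g^*$-primary components of $E$. By indecomposability, the annihilator of $E$ is therefore $(h^e)$, where $e\ge1$ and $h=\operatorname{lcm}(g,g^*)$ for one irreducible $g$. Every $*$-stable ideal containing $h^e$ is generated by a power of $h$.

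Since $t$ is diagonalizable, we can choose a vector $v$ and a linear functional $f$ with
$$tv=\pm v,\qquad f\circ t=\pm f,\qquad f(h^{e-1}v)\ne0,$$
the two signs being independent. Then $W=\{w: f(Rw)=0\}$ is a $t$-stable submodule of codimension at most $\dim R/(h^e)$.

The ideal $\{p:pv\in W\}$ is $*$-stable and contains $h^e$ but not $h^{e-1}$, so it equals $(h^e)$. Thus $Rv\cong R/(h^e)$ and $Rv\cap W=0$, which gives $E=Rv\oplus W$. By indecomposability, $E=Rv$.

Replacing $(s,t)$ by $(-s,-t)$ if necessary, we have $tv=v$. Then $p\mapsto pv$ is an isomorphism of pairs from $M(h^e)$ to $E$. If $st$ has an eigenvalue $\varepsilon=\pm1$, then $(h)=(x-\varepsilon)$, which gives the last assertion. ∎

### 2.2. When the diameter is 2

**Proposition 2.** *If $(\dagger)$ holds, the diameter is $2$. Otherwise it is at least $3$.*

*Proof.* **Lower bounds.** We have $(x-1)^*=-x^{-1}(x-1)$. So on $M((x-1)^m)$ both $s$ and $t$ are triangular in the basis $1,x-1,\dots,(x-1)^{m-1}$, with diagonal $1,-1,1,\dots$. Hence both $s-1$ and $t-1$ have rank $\lfloor m/2\rfloor$.

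Taking direct sums, every partition $\lambda$ of $n$ with $\sum\lfloor\lambda_i/2\rfloor=k$ yields $s,t\in X_k$ such that $st$ is unipotent with Jordan block sizes $\lambda_i$. These elements do not commute, because $(st)^2\ne1$. Such a partition always exists, for example $(2k,1^{n-2k})$, so the diameter is at least 2.

By uniqueness of the Jordan form, the dimension of any summand of this pair is a subsum of $\lambda$. The following table covers all cases where $(\dagger)$ fails. In each row $\sum\lfloor\lambda_i/2\rfloor=k$ and $k$ is not a subsum, so $\operatorname{dist}(s,t)\ge3$ by (1).

| Case | $\lambda$ |
|---|---|
| $n=2k$ | $(2k)$ |
| $2k<n\le3k$ | $(2k+1,\,1^{n-2k-1})$ |
| $n=3k+1$, $k$ even | $(k+1,\,k+1,\,1^{k-1})$ |
| $n=3k+1$, $k\equiv2\pmod3$ | $(3^k,\,1)$ |

**Upper bound.** Let $s,t\in X_k$, and decompose $V$ into indecomposable summands. We claim that at least $n-2k$ of them have odd dimension. For each such summand $E$, put
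$$\delta(E)=\dim E-\dim (s-1)E-\dim(t-1)E .$$
These numbers add up to $n-2k$. The common fixed space of $s$ and $t$ in $E$ has dimension at least $\delta(E)$. So if $\delta(E)>0$, Lemma 1 shows that $st$ is a single unipotent block on $E$, and hence $\delta(E)=1$. Also $\det(st|_E)=1$, so $\dim(s-1)E+\dim(t-1)E$ is even. Thus $\dim E$ is odd, and the claim follows.

Now suppose that $n\ge3k+1$ and $\operatorname{dist}(s,t)>2$. We show that $(\dagger)$ fails. Let $\lambda_1\le\dots\le\lambda_N$ be the odd dimensions in our decomposition. By (1), $k$ is not a subsum of this list. By the claim,
$$N\ge n-2k\ge k+1,\qquad \sum(\lambda_i-1)\le n-N\le 2k .$$
In particular $\lambda_1=1$.

Take the terms $\lambda_1,\lambda_2,\dots$ in order, for as long as each is at most one more than the sum of its predecessors. Let $S$ be the sum of the terms taken. By induction, every integer from $0$ to $S$ is a subsum, so $1\le S\le k-1$. At most $S$ terms were taken, and every other term is at least $S+2$. Therefore
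$$2k\ \ge\ \sum(\lambda_i-1)\ \ge\ (N-S)(S+1)\ \ge\ (k+1-S)(S+1)\ =\ 2k+(S-1)(k-1-S)\ \ge\ 2k .$$

Equality holds throughout. So $N=k+1$, which forces $n=3k+1$. Moreover $S\in\{1,k-1\}$, and the list consists of $S$ ones and $k+1-S$ copies of $S+2$.

- If $S=k-1$, then $k+1$ occurs in the list, so $k$ is even.
- If $S=1$, the list is $(1,3^k)$. Since $k$ is not a subsum, $k\equiv2\pmod3$.

In both cases $(\dagger)$ fails. ∎

### 2.3. The diameter is at most 3

**Proposition 3.** *For all $s,t\in X_k$ we have $\operatorname{dist}(s,t)\le3$.*

*Proof.* **Suppose $n\ge5$.** After possibly interchanging $s$ and $t$, we construct $u\in X_k$ with
$$ut=tu,\qquad \operatorname{rank}(su-us)\le2. \tag{2}$$

Decompose $V=V_1\oplus V_2\oplus\cdots$ into indecomposable summands. Choose $i$ such that
$$k=\dim V_1+\dots+\dim V_{i-1}+j,\qquad 0\le j\le m:=\dim V_i .$$
Let $u=-1$ on the summands before $V_i$, and $u=1$ on those after it. It remains to define $u$ on $V_i$. Signs do not affect (2), so by Lemma 1 we may take $V_i=M(\mu)$.

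We compare $M(\mu)$ with the pair $(s',t')$ on
$$M\big((x-1)^j(x+1)^{m-j}\big)\ \cong\ M\big((x-1)^j\big)\oplus M\big((x+1)^{m-j}\big), \tag{3}$$
where the isomorphism comes from the Chinese remainder theorem. Identify $M(\mu)$ with the left side of (3) by using, in each, the basis
$$x^r,\qquad -m/2<r\le m/2 .$$
In both spaces the two operators act on exponents by $r\mapsto1-r$ and $r\mapsto-r$. One of these reflections preserves the given range of exponents, and the other moves just one exponent out of it. So, interchanging the letters $s$ and $t$ if necessary, we have $t=t'$ and $\operatorname{rank}(s-s')\le1$ on $V_i$.

Let $u$ be $-1$ on the first summand in (3) and $1$ on the second. Then $u\in X_k$, and on $V_i$ it commutes with $s'$ and $t'$. On $V_i$ we therefore have
$$su-us=(s-s')u-u(s-s'),$$
which proves (2).

Now decompose the pair $(s,u)$ into indecomposable summands. By Lemma 1, the kernel of $su-us=su-(su)^{-1}$ has dimension at most 1 on each of them. So by (2) there are at least $n-2$ summands, and their dimensions are
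$$(1^n),\qquad(2,1^{n-2}),\qquad(2,2,1^{n-4})\qquad\text{or}\qquad(3,1^{n-3}).$$
Since $n\ge5$, each of these lists has $k$ as a subsum. By (1), $\operatorname{dist}(s,u)\le2$, so $\operatorname{dist}(s,t)\le3$.

**Suppose $n\le4$.** Proposition 2 covers $(n,k)=(4,1)$, so we may assume $k=n-2$. We first find $u\in X_k$ that commutes with $t$ and preserves $U=\operatorname{im}(s-1)$.

If $tU=U$, take $u=t$. Otherwise choose $v\in U$ and a functional $f$ with $f(U)=0$ and $f(tv)=1$. The map
$$\pi(w)=f(tw)\,v+f(w)\,tv$$
is a projection of rank 2 that commutes with $t$ and preserves $U$. Take $u=2\pi-1$.

Since $s$ acts as $-1$ on $U$ and as $1$ on $V/U$, we have $((su)^2-1)^2=0$. By Lemma 1, the indecomposable summands of $(s,u)$ have dimension 1 or 2. Some of them therefore have total dimension 2, and the others have total dimension $n-2=k$. Again $\operatorname{dist}(s,u)\le2$ by (1). ∎

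Propositions 2 and 3 prove part (a).

## 3. Characteristic 2

The map $s\mapsto s-1$ identifies $\Gamma$ with the commuting graph on
$$\mathcal N_k=\{a: a^2=0,\ \operatorname{rank}a=k\}.$$
Two elements of $\mathcal N_k$ with the same image commute, since both of their products vanish.

### 3.1. Upper bounds

Let $b\in\mathcal N_k$ and let $U$ be a subspace of $V$. A *domino* is a couple of vectors $(x,y)$ with $bx=y\ne0$. A *single* is a nonzero vector $z$ with $bz=0$. We call both *pieces*. The *type* of a piece records which of its vectors lie in $U$, with 1 for "in" and 0 for "not in". For example, a domino $(x,y)$ has type 10 if $x\in U$ and $y\notin U$.

**Lemma 4.** *There is a basis of $V$ that consists of $k$ dominoes and $n-2k$ singles and contains a basis of $U$.*

*Proof.* Choose a basis $y_1,\dots,y_k$ of $\operatorname{im}b$ that contains bases of its two subspaces $bU$ and $U\cap\operatorname{im}b$. Choose $x_i$ with $bx_i=y_i$, taking $x_i\in U$ whenever $y_i\in bU$.

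Extend the $y_i$ to a basis of $\ker b$ by adding singles, starting with a basis of a complement of $U\cap\operatorname{im}b$ in $U\cap\ker b$. Together with the $x_i$, this gives a basis of $V$. It contains $\dim bU+\dim(U\cap\ker b)=\dim U$ vectors of $U$. ∎

We call such a basis *adapted* to $(b,U)$. In the definitions below, basis vectors that are not mentioned are sent to $0$.

**Lemma 5.** *If $a,b\in\mathcal N_k$ and $b$ preserves $U=\operatorname{im}a$, then $\operatorname{dist}(a,b)\le2$.*

*Proof.* Take an adapted basis, and let $n_\tau$ be the number of pieces of type $\tau$. By hypothesis $n_{10}=0$. Counting the dominoes and the basis vectors in $U$ gives
$$n_{00}+n_{01}+n_{11}=k=n_{01}+2n_{11}+n_1 .$$
So $n_{00}=n_{11}+n_1$, and we can match the dominoes of type 00 bijectively with the pieces of types 11 and 1. Define $c$ as follows:

- $x\mapsto x'$ and $y\mapsto y'$, if $(x,y)$ has type 00 and is matched with $(x',y')$;
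- $x\mapsto z$, if $(x,y)$ has type 00 and is matched with $z$;
- $x\mapsto y$, if $(x,y)$ has type 01.

Then $cb=bc$ and $\operatorname{im}c=U\subseteq\ker c$. So $c\in\mathcal N_k$, and $c$ also commutes with $a$. ∎

**Proposition 6.** *Let $a,b\in\mathcal N_k$. Then $\operatorname{dist}(a,b)\le4$. Unless $n=2k$ with $k$ odd, $\operatorname{dist}(a,b)\le3$. If $n\ge4k$, then $\operatorname{dist}(a,b)\le2$.*

*Proof.* Put $U=\operatorname{im}a$ and take a basis adapted to $(b,U)$. Call it *exceptional* if all its pieces have type 10 and $k$ is odd. This requires $n=2k$.

Suppose the basis is not exceptional. Group the dominoes of type 10 in twos. If one is left over, group it with a piece of another type. On each group, consisting of a domino $(u,v)$ of type 10 and its partner, define $d$ by the following table.

| Partner | Type | Action of $d$ |
|---|---|---|
| $(x,y)$ | 10 or 11 | $u\mapsto x,\ \ v\mapsto y$ |
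| $(x,y)$ | 00 | $x\mapsto u,\ \ y\mapsto v$ |
| $(x,y)$ | 01 | $u\mapsto y,\ \ x\mapsto v$ |
| $z$ | 1 | $u\mapsto z$ |
| $z$ | 0 | $z\mapsto v$ |

Put $d=b$ on the remaining pieces, none of which has type 10. On each group, $d$ has square zero, has the same rank as $b$, commutes with $b$, and maps the basis vectors lying in $U$ into $U$. So $d\in\mathcal N_k$ commutes with $b$ and preserves $U$. Lemma 5 gives $\operatorname{dist}(a,d)\le2$, so $\operatorname{dist}(a,b)\le3$.

Suppose the basis is exceptional. Then $k\ge3$, since $n\geq3$. Define $b'$ by the first row of the table on two of the dominoes, and put $b'=b$ on the others. Then $b'\in\mathcal N_k$ commutes with $b$ and kills the nonzero vector $x\in U$. An operator with an exceptional basis is injective on $U$, so a basis adapted to $(b',U)$ is not exceptional. Hence $\operatorname{dist}(a,b')\le3$ and $\operatorname{dist}(a,b)\le4$.

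Finally, let $n\ge4k$. Choose a $k$-dimensional subspace $K\subseteq\ker a\cap\ker b$. As $3k\le n-k$, there is an $(n-k)$-dimensional subspace $L\supseteq K+\operatorname{im}a+\operatorname{im}b$. Any operator $c$ with image $K$ and kernel $L$ lies in $\mathcal N_k$ and satisfies $ac=ca=bc=cb=0$. ∎

### 3.2. Lower bounds

Write $V=F^k\oplus F^k\oplus F^{n-2k}$. For $T\in\mathrm{GL}_k(F)$, define $a,b\in\mathcal N_k$ by
$$a(u,v,w)=(v,0,0),\qquad b(u,v,w)=(0,Tu,0).$$
These do not commute, so the diameter is at least 2.

**Proposition 7.** *If $n<4k$, the diameter is at least $3$.*

*Proof.* Let $T$ be the companion matrix of $x^k+1$ if $k$ is odd, and of $x^k+x+1$ if $k$ is even. This polynomial is coprime to its derivative. So the centralizer $F[T]$ of $T$ contains no nonzero nilpotent element.

Suppose $c^2=0$ and $c$ commutes with $a$ and $b$. Then $c$ preserves $\operatorname{im}a$, $\operatorname{im}b$ and $\ker a\cap\ker b$, which are the three given summands of $V$. Commuting with $a$ gives $c=\operatorname{diag}(P,P,Q)$, and commuting with $b$ gives $PT=TP$. Hence $P=0$, and
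$$\operatorname{rank}c=\operatorname{rank}Q\le(n-2k)/2<k .$$
So no element of $\mathcal N_k$ commutes with both $a$ and $b$. ∎

**Proposition 8.** *If $n=2k$ with $k$ odd, the diameter is at least $4$.*

*Proof.* Take $T=1$ and suppose $\operatorname{dist}(a,b)\le3$. Then there are commuting $c,d\in\mathcal N_k$ with $ca=ac$ and $db=bd$. They have the form
$$c=\begin{pmatrix}P&Q\\0&P\end{pmatrix},\qquad d=\begin{pmatrix}P'&0\\Q'&P'\end{pmatrix}.$$
The equations $c^2=d^2=0$ and $cd=dc$ say that $Q$ and $Q'$ commute with all four blocks, and that
$$P^2=P'^2=0,\qquad QQ'=PP'+P'P. \tag{4}$$

Decompose $F^k$ into subspaces that are invariant and indecomposable under the four blocks. One of them, say $E$, has odd dimension. Since $n=2k$, we have $\ker c=\operatorname{im}c$ and $\ker d=\operatorname{im}d$, and these equalities pass to the direct summand $E\oplus E$.

Restrict the four blocks to $E$. By Fitting's lemma, each of $Q$ and $Q'$ is now nilpotent or invertible. As $\dim E$ is odd, the space $H=\ker P/\operatorname{im}P$ is nonzero.

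The map induced by $Q$ on $H$ is injective. Indeed, if $Pv=0$ and $Qv=Pw$, then $(w,v)\in\ker c=\operatorname{im}c$, so $v\in\operatorname{im}P$. Thus $Q$ is not nilpotent, and so it is invertible. The same argument with $d$ and $P'$ shows that $Q'$ is invertible.

Therefore $QQ'$, which commutes with $P$, acts invertibly on $H$. But by (4) it maps $\ker P$ into $\operatorname{im}P$, so it acts as zero on $H$. This contradicts $H\neq0$. ∎

Propositions 6, 7 and 8 prove part (b), and the proof of the Theorem is complete.

## 4. The error in the earlier statement

This section is not needed for the proof. For $\operatorname{char}F\ne2$ and $3k\le n<4k$, the lower bound 3 in [2, Proposition 2.4] rests on the claim that two explicit involutions $t$ and $x$ have no common neighbour.

Both are the identity on the first $n-3k$ coordinates. Multiplying out the matrices given there, on the last $3k$ coordinates and in $k\times k$ blocks, we get
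$$t=\operatorname{diag}(I,I,-I),\qquad x=I_{3k}+\begin{pmatrix}0\\I\\A\end{pmatrix}\begin{pmatrix}-B&-B&I\end{pmatrix},\qquad B=A+2I,$$
where $A$ is the matrix chosen in [2]. Now put
$$y=\begin{pmatrix}-I&0&0\\2I&I&0\\0&0&I\end{pmatrix},$$
extended by the identity on the first $n-3k$ coordinates. Then $y\in X_k$, and $y$ commutes with $t$. Left multiplication by $y$ fixes the block column in the formula for $x$, and right multiplication by $y$ fixes the block row. So $y$ also commutes with $x$, and $\operatorname{dist}(t,x)\le2$.

By Proposition 2, no other choice of pair can repair the argument when $(\dagger)$ holds. For example, let $(n,k)=(11,3)$. Every decomposition of a pair into indecomposable summands has at least five summands of odd dimension. These must include either three of dimension 1 or one of dimension 3. By (1) the diameter is 2, although $2k<n<4k$.
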